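\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ix}[1]{\int_{\R}#1\,dx}
\newcommand{\iy}[1]{\int_{\R}#1\,dy}
\newcommand{\nrm}[2]{\|#1\|_{#2}}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}

\title{One-dimensional Gagliardo-Nirenberg-Sobolev inequalities:\\
Duality by matching two moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the duality theorem of Dolbeault, Esteban,
Laptev and Loss, which expresses the best constants in the
Gagliardo-Nirenberg-Sobolev inequalities on the line through a maximization
problem without derivatives.

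We rescale the dual function so that its mass and second moment are prescribed
by two Lebesgue integrals of the primal function. H\"older's inequality and the
Cauchy-Schwarz inequality, each used once, then compare the two problems. No
transport map has to be constructed, no parameter is optimized, and neither side
is evaluated. The cases $p>2$ and $1<p<2$ are covered by a single computation.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

There are at least three ways of showing that two variational problems have the
same value.

(a) One can \emph{solve each problem separately} and check that the two answers
agree.

(b) One can \emph{transport} a test function of the first problem onto a test
function of the second, and compare the functionals through the transport map.

(c) One can use the \emph{invariances} of the problems to normalize the two test
functions relative to each other, so that the functionals can be compared
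directly.

\medskip
We apply (c) to the Gagliardo-Nirenberg-Sobolev inequalities
\begin{align}
\nrm fp&\le\mathsf C_{\rm GN}(p)\,\nrm{f'}2^{\frac{p-2}{2p}}\,
\nrm f2^{\frac{p+2}{2p}}&&\text{if }p\in(2,\infty)\,,\label{GN1}\\
\nrm f2&\le\mathsf C_{\rm GN}(p)\,\nrm{f'}2^{\frac{2-p}{2+p}}\,
\nrm fp^{\frac{2p}{2+p}}&&\text{if }p\in(1,2)\,,\label{GN2}
\end{align}
where $\nrm\cdot q$ is the norm of $\mathrm L^q(\R)$. Their dual problems were
identified by J.~Dolbeault, M.J.~Esteban, A.~Laptev and M.~Loss. In the
statement below, $G$ ranges over the non-negative functions with
$0<\iy{(1+y^2)\,G}<\infty$, and $f$ ranges over $\mathrm H^1(\R)\setminus\{0\}$,
with $\nrm fp=\infty$ if $f\notin\mathrm L^p(\R)$.

\begin{thm}[{\cite[Theorem~1.1]{DELL}}]\label{Thm:duality}
Let $p\in(2,\infty)$ and
$\mathsf c_p:=\big(\frac{p+2}2\big)^{\frac{2(p-2)}{3p-2}}$. Then
\begin{equation}\label{Dual1}
\sup_G\frac{\iy{G^{\frac{p+2}{3p-2}}}}
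{\left(\iy{G\,y^2}\right)^{\frac{p-2}{3p-2}}\left(\iy G\right)^{\frac4{3p-2}}}
=\mathsf c_p\,\inf_f
\frac{\nrm{f'}2^{\frac{2(p-2)}{3p-2}}\,\nrm f2^{\frac{2(p+2)}{3p-2}}}
{\nrm fp^{\frac{4p}{3p-2}}}\,.
\end{equation}
Let $p\in(1,2)$ and $\mathsf c_p:=2^{\frac{2-p}{4-p}}$. Then
\begin{equation}\label{Dual2}
\sup_G\frac{\iy{G^{\frac2{4-p}}}}
{\left(\iy{G\,y^2}\right)^{\frac{2-p}{2(4-p)}}
\left(\iy G\right)^{\frac{p+2}{2(4-p)}}}
=\mathsf c_p\,\inf_f
\frac{\nrm{f'}2^{\frac{2-p}{4-p}}\,\nrm fp^{\frac{2p}{4-p}}}
{\nrm f2^{\frac{p+2}{4-p}}}\,.
\end{equation}
In both cases the supremum and the infimum are achieved.
\end{thm}

The proof in \cite{DELL} follows (b), in the spirit of D.~Cordero-Erausquin,
B.~Nazaret and C.~Villani~\cite{CNV}. One inequality comes from a monotone
transport map, its Jacobian equation and an integration by parts. The other
comes from evaluating both quotients on explicit functions by means of Gamma
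functions. For general test functions, this method requires attention to the
regularity of the map and to boundary terms. See \cite[Theorem~4]{LZ} for a
recent treatment of these points for a related family of inequalities.

Method (a) is available as well. The best constants in \eqref{GN1} and
\eqref{GN2} were found by B.~Sz.-Nagy~\cite{Nagy}. The suprema are best
constants in inequalities of Carlson type, which were computed by
V.I.~Levin~\cite{Levin}; see \cite{BPP,PS} for other proofs and extensions. On
this route one establishes an estimate for each problem, optimizes each estimate
over a parameter, checks that each is sharp, and compares the two resulting
Beta function expressions.

Our proof borrows the opening estimate of each of these classical arguments. The
use of a quadratic weight in \eqref{Holder} goes back to G.H.~Hardy's
proof~\cite{Hardy} of Carlson's inequality, and \eqref{Nagy} is the device of
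Sz.-Nagy. Both are proved below. The optimal functions are also known
\cite{Nagy,Levin,DELL}, and the change of variables that relates them was
studied by M.~Agueh~\cite{Agueh1,Agueh2}. What is new, to our knowledge, is the
normalization \eqref{Match} of $G$ in terms of $f$. With it, the two estimates
compose into the duality inequality, and the optimizations and the computation
of the constants become unnecessary. Only two numbers are matched, whereas (b)
matches two measures. A different matching of mass and second moment, between a
density and a Barenblatt profile, has been used by J.~Dolbeault and
G.~Toscani~\cite{DT}.

\medskip
Theorem~\ref{Thm:duality} is the combination of Lemma~\ref{Lem:duality} in
Section~\ref{Sec:Duality} and Lemma~\ref{Lem:equality} in
Section~\ref{Sec:Optimality}. For completeness, we deduce the best constants in
Section~\ref{Sec:Constants} and find all optimal functions in
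Appendix~\ref{Sec:Appendix}; neither is needed for the theorem. The results
of~\cite{DELL} on nonlinear flows are not considered here.

\section{A duality approach using two moments}\label{Sec:Duality}

In this section we show that the left-hand sides of \eqref{Dual1} and
\eqref{Dual2} do not exceed the right-hand sides.

\subsection{A common notation for $p>2$ and $1<p<2$}

Let
\begin{equation}\label{Exponents}
a:=\min\{p,2\}\,,\quad b:=\max\{p,2\}\,,\quad k:=1+\frac b2\,,\quad
m:=\frac k{k+b-a}\,.
\end{equation}
Thus $m=\frac{p+2}{3p-2}$ if $p>2$ and $m=\frac2{4-p}$ if $p<2$. In both cases
$\frac13<m<1$ and $\mathsf c_p=k^{1-m}$, and the identity to be proved is
$\sup\QQ=\inf\PP$, where
\[
\QQ[G]:=\frac{\iy{G^m}}
{\left(\iy{G\,y^2}\right)^{\frac{1-m}2}\left(\iy G\right)^{\frac{3m-1}2}}\,,
\qquad
\PP[f]:=\frac{\big(k\,\nrm{f'}2\big)^{1-m}\left(\ix{|f|^a}\right)^m}
{\left(\ix{|f|^b}\right)^{\frac{3m-1}2}}\,.
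\]
The exponents in \eqref{Dual1} and \eqref{Dual2} show that $\PP$ is homogeneous
of degree zero. We recall that any $f\in\mathrm H^1(\R)$ is locally absolutely
continuous, tends to $0$ at $\pm\infty$, and satisfies
$\big||f|'\big|\le|f'|$ almost everywhere.

\subsection{The duality inequality}

\begin{lem}\label{Lem:duality}
For any $G$ and $f$ as in Theorem~\ref{Thm:duality}, we have $\QQ[G]\le\PP[f]$.
\end{lem}

\begin{proof}
We may assume that $\PP[f]<\infty$ and, replacing $f$ by $|f|/\max|f|$, that
$0\le f\le1=\max f$. Then $A:=\ix{f^a}$ and $B:=\ix{f^b}$ satisfy
$0<B<A<\infty$, since $f$ is continuous and takes values in $(0,1)$ somewhere.

Replacing $G$ by $\lambda\,G(\cdot/\mu)$ multiplies the integrals of $G^m$, $G$
and $G\,y^2$ by $\lambda^m\mu$, $\lambda\,\mu$ and $\lambda\,\mu^3$, and so
leaves $\QQ[G]$ unchanged. We choose $\lambda$, $\mu>0$ so that
\begin{equation}\label{Match}
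\iy G=B\quad\text{and}\quad\iy{G\,y^2}=A-B\,.
\end{equation}
Since $\frac m{1-m}=\frac k{b-a}$, H\"older's inequality gives
\begin{equation}\label{Holder}
\iy{G^m}=\iy{\frac{\big((1+y^2)\,G\big)^m}{(1+y^2)^m}}\le A^m\,J^{1-m}\,,
\qquad J:=\iy{(1+y^2)^{-\frac k{b-a}}}\,.
\end{equation}
For $s\in(0,1)$, the integrand of $J$ exceeds $s^k$ exactly when
$|y|<\sqrt{s^{a-b}-1}$. As $k-1=\frac b2$, integration over level sets yields
\[
J=\int_0^12\,\sqrt{s^{a-b}-1}\;k\,s^{k-1}\,ds=2\,k\,\Phi(1)\,,
\qquad\Phi(t):=\int_0^t\sqrt{s^a-s^b}\,ds\,.
\]
Now $\Phi\in C^1([0,1])$, and $\Phi(f(x))$ goes from $0$ to $\Phi(1)$ and back
to $0$ as $x$ runs over $\R$. With the Cauchy-Schwarz inequality, this gives
\begin{equation}\label{Nagy}
J\le k\ix{\big|(\Phi\circ f)'\big|}=k\ix{|f'|\,\sqrt{f^a-f^b}}
\le k\,\nrm{f'}2\,\sqrt{A-B}\,.
\end{equation}
By \eqref{Match}, \eqref{Holder} and \eqref{Nagy},
\begin{equation}\label{Chain}
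\QQ[G]\le\left(\frac J{\sqrt{A-B}}\right)^{1-m}\frac{A^m}{B^{\frac{3m-1}2}}
\le\PP[f]\,.
\end{equation}
This proves the lemma.
\end{proof}

\section{The equality case and the best constants}\label{Sec:Optimality}

\subsection{An optimal pair}

Let $G_\star(y):=(1+y^2)^{-\frac1{1-m}}$ and, for $x$ in the interval $I$, set
\[
\begin{array}{llll}
f_\star(x):=(\cosh x)^{-\frac2{p-2}}\,,\quad&y(x):=\sinh x\,,\quad&I:=\R
&\text{if }p>2\,,\\[4pt]
f_\star(x):=(\cos x)^{\frac2{2-p}}\,,&y(x):=\tan x\,,
&I:=\left(-\frac\pi2,\frac\pi2\right)\quad&\text{if }p<2\,.
\end{array}
\]
We extend $f_\star$ by $0$ outside $I$. Then
$f_\star\in\mathrm H^1(\R)\cap\mathrm L^a(\R)$ and $\max f_\star=f_\star(0)=1$.

\begin{lem}\label{Lem:equality}
We have $\QQ[G_\star]=\PP[f_\star]$.
\end{lem}

\begin{proof}
In both cases $y$ is an increasing diffeomorphism from $I$ onto $\R$, and
\begin{equation}\label{Relations}
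1+y^2=f_\star^{\,a-b}\,,\qquad y'=f_\star^{\,a-k}\,.
\end{equation}
Since $\frac1{1-m}=\frac{k+b-a}{b-a}$, we have $G_\star(y)=f_\star^{\,k+b-a}$,
and therefore
\[
G_\star\,dy=f_\star^b\,dx\,,\qquad G_\star\,y^2\,dy=(f_\star^a-f_\star^b)\,dx\,.
\]
So the pair $(f_\star,G_\star)$ already satisfies \eqref{Match}. Equality holds
in \eqref{Holder} because $(1+y^2)\,G_\star$ and $G_\star^m$ both coincide with
the integrand of $J$. It holds in the first inequality of \eqref{Nagy} because
$f_\star$ is monotone on each side of $0$. Finally, differentiating the first
identity in \eqref{Relations} and using the second one, we get
$(b-a)\,f_\star'=-\,2\,y\,f_\star^{b/2}$ on $I$. Hence
\begin{equation}\label{ODE}
|f_\star'|=\tfrac2{b-a}\,\sqrt{f_\star^a-f_\star^b}\quad\text{on }\R\,,
\end{equation}
which gives equality in the Cauchy-Schwarz inequality. Both inequalities in
\eqref{Chain} are thus equalities.
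\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:duality}]
By the two lemmas,
$\sup\QQ\le\inf\PP\le\PP[f_\star]=\QQ[G_\star]\le\sup\QQ$.
\end{proof}

\subsection{Values of the constants}\label{Sec:Constants}

The constants of \cite{Nagy,Levin} now follow from a single evaluation.

\begin{cor}
With the notation \eqref{Exponents}, the common value $\mathsf S$ of the two
sides in Theorem~\ref{Thm:duality} and the best constant in \eqref{GN1} or
\eqref{GN2} are
\[
\mathsf S=\left(\frac{2\,m}{1-m}\right)^{\frac{1-m}2}
\left(\frac{2\,m}{3\,m-1}\right)^{\frac{3m-1}2}J^{1-m}\,,\qquad
\mathsf C_{\rm GN}(p)=\left(\frac{\mathsf c_p}{\mathsf S}\right)^{\frac2{b\,(3m-1)}},
\]
where
$J=\sqrt\pi\;\Gamma\big(\frac m{1-m}-\frac12\big)\big/\Gamma\big(\frac m{1-m}\big)$.
\end{cor}

\begin{proof}
The integral $J=\iy{G_\star^m}=\iy{(1+y^2)\,G_\star}$ is a Beta integral. We have
$(y\,G_\star^m)'=G_\star^m-\frac{2m}{1-m}\,y^2\,G_\star$, and $y\,G_\star^m$
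vanishes at infinity because $m>\frac13$. Hence
$\iy{G_\star\,y^2}=\frac{1-m}{2m}\,J$ and $\iy{G_\star}=\frac{3m-1}{2m}\,J$,
which gives $\mathsf S=\QQ[G_\star]$. Raising the sharp inequality
$\mathsf S\le\PP[f]$ to the power $\frac2{b\,(3m-1)}$ gives \eqref{GN1} or
\eqref{GN2} with the stated constant.
\end{proof}

For instance, $p=4$ gives $m=\frac35$, $J=2$, $\mathsf S=3^{3/5}$ and
$\mathsf C_{\rm GN}(4)=3^{-1/8}$.

\section{Concluding remarks}\label{Sec:Conclusion}

The relation with method (a) can be read from \eqref{Chain}. In terms of
$\rho:=B/A$, the middle term is
\[
J^{1-m}\,(1-\rho)^{-\frac{1-m}2}\,\rho^{-\frac{3m-1}2}\,.
\]
It bounds $\QQ$ from above for \emph{every} $\rho\in(0,1)$, and it bounds
$\PP[f]$ from below for \emph{one} value of $\rho$, which depends on $f$. If the
problems are treated separately, each bound has to be minimized in $\rho$. The
normalization \eqref{Match} simply inserts into the first bound the value
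supplied by the second.

In method (b), the transport map is used to write the second moment of $G$ as an
integral in $x$, which is then one of the two factors in a Cauchy-Schwarz
inequality. Here that factor is $\ix{(f^a-f^b)}$, and a dilation of $G$ is
enough to make it equal to the second moment. This is why no smoothness,
positivity or approximation of $f$ and $G$ is needed.

\appendix
\section{Uniqueness of the optimal functions}\label{Sec:Appendix}

The minimizers of $\PP$ are classified in \cite[Appendix~B]{DELL} through the
Euler-Lagrange equation. They can also be obtained from the equality cases in
Lemma~\ref{Lem:duality}.

\begin{prop}
The maximizers of $\QQ$ are the functions $\lambda\,G_\star(\mu\,y)$ with
$\lambda$, $\mu>0$. The real-valued minimizers of $\PP$ are the functions
$\lambda\,f_\star\big(\mu\,(x-x_0)\big)$ with $\lambda\neq0$, $\mu>0$ and
$x_0\in\R$.
\end{prop}

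\begin{proof}
These functions are optimal by the invariances of $\QQ$ and $\PP$. Conversely,
take any maximizer $G$ and any minimizer $f$, and normalize them as in the proof
of Lemma~\ref{Lem:duality}. They remain optimal, so \eqref{Holder} and
\eqref{Nagy} are equalities.

Equality in \eqref{Holder} means that $G$ is a multiple of $G_\star$, which
proves the first claim. By \eqref{Match}, it also shows that
$B/A=B_\star/A_\star$, where $A_\star$ and $B_\star$ are the integrals of
$f_\star^a$ and $f_\star^b$.

Since $\Phi$ is strictly increasing, equality in \eqref{Nagy} means that $f$ is
monotone on each side of a maximum point and that $|f'|=c\,\sqrt{f^a-f^b}$
almost everywhere, for some $c>0$. After a dilation and a translation, which
preserve $B/A$, we have $c=\frac2{b-a}$ and $\{f=1\}=[-\ell,\ell]$ for some
$\ell\ge0$. Separation of variables gives
\[
\int_{f(x)}^1\frac{ds}{\sqrt{s^a-s^b}}=c\,(|x|-\ell)\quad
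\text{whenever}\quad0<f(x)<1\,.
\]
By \eqref{ODE}, $f_\star$ satisfies the same identity with $\ell=0$. Using
continuity and monotonicity, we get $f(x)=f_\star(|x|-\ell)$ for all
$|x|\ge\ell$. Hence $A=A_\star+2\,\ell$ and $B=B_\star+2\,\ell$, and
$B/A=B_\star/A_\star<1$ forces $\ell=0$. Thus $f=f_\star$. The original
minimizer does not change sign, because $\{f_\star>0\}$ is an interval.
\end{proof}

\end{document}
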